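\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pdv}{P^{*}_{\mathrm{dv}}}

\begin{document}

\title{Reliable Transmission of Packets over Multiple Noisy Hops:\\ A Two-Thirds Power Law for Latency and the Value of Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A packet of $k$ nats must cross $N$ identical noisy links of capacity $C$. We ask how much latency beyond $k/C$ is needed to keep the probability of late or wrong delivery below a fixed target, when the relays may use any causal strategy. For one link, the answer is given by the normal approximation and is of order $\sqrt{k}$. We prove that for two or more links without feedback it is of order $k^{2/3}(\log k)^{1/3}$. In particular, the cascade of two binary symmetric channels has infinite dispersion. We then determine what feedback buys. With $B$ feedback messages per link, where $k^{1/3}\lesssim B\lesssim\sqrt{k/\log k}$, the excess latency is of order $k/B$, and hop-by-hop variable-length stop-feedback coding attains this order. With unrestricted feedback the order is $\sqrt{k}$ again, and we find the exact limit of the optimal delay violation probability: it is the tail of the largest eigenvalue of an $N\times N$ matrix from the Gaussian unitary ensemble. The results cover discrete memoryless channels with a unique positive dispersion, as well as the binary-input AWGN channel.
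\end{abstract}

\begin{IEEEkeywords}
Ultra-reliable low-latency communications, delay violation probability, line networks, channel dispersion, stop feedback, tandem queues.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
Mission-critical wireless services specify a deadline and a small probability with which it may be missed. Over a single link, such specifications are well understood. The largest packet that can be delivered in $n$ channel uses with a given error probability falls short of $nC$ by a term of order $\sqrt{nV}$, where $V$ is the channel dispersion~\cite{strassen,ppv10}. This normal approximation underlies much of the design of ultra-reliable low-latency links.

Devassy \emph{et al.}~\cite{devassy} combined finite-blocklength coding with queuing. They counted a packet as a delay violation if it is late or wrongly decoded, and they bounded the probability of this event for variable-length stop-feedback (VLSF) codes on a point-to-point link. They named the multi-hop setting as a natural generalization, and left it open.

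In that setting, coding and queuing interact even if there is only one packet. A relay that waits for the whole packet doubles the latency, so it must forward information while it is still receiving. The usual remedy is to split the packet into pieces that occupy $L$ channel uses each. Every relay then adds a delay of $L$, and each of the $n/L$ pieces pays a finite-blocklength penalty of about $\sqrt{L}$. The best compromise costs about $n^{2/3}$, whereas cut-set arguments account only for a loss of order $\sqrt{n}$. One might expect that overlapping codes, partial decoding, or the forwarding of soft information would remove the difference. We show that no relaying strategy does so, and that feedback does.

\paragraph*{Related Work}
Piecewise decode-and-forward goes back to Cover and El Gamal~\cite{cover}. Strong converses for networks that meet the cut-set bound are proved in~\cite{fongtan19,kosut}. Decode-and-forward at finite blocklength, or with nonvanishing error probability, is analyzed in~\cite{hu,fongtan17}. These works do not determine the order of the second-order term of a cascade. Niesen \emph{et al.}~\cite{niesen} study relays that are restricted to process blocks of a given length, and Ling and Scarlett~\cite{ling} study two-hop error exponents for a fixed number of messages.

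For packet erasure links on which the cost of coefficient headers is neglected, random linear network coding turns the network into a tandem of queues~\cite{lun,dikaliotis}. The diffusion limit of such a tandem was found by Glynn and Whitt~\cite{glynn}, and it was identified with a random-matrix eigenvalue in~\cite{baryshnikov,gtw}. We show that the same law is the information-theoretic limit for general noisy links with feedback.

For a single link with a unique dispersion, feedback does not improve the second-order term at fixed blocklength~\cite{wagner}. Variable-length codes were analyzed in~\cite{ppv11}, and recent converses appear in~\cite{yavas,ostman}. All of these results are point-to-point.

\paragraph*{Contributions}
We consider a fixed number $N\ge2$ of hops and a deadline of $n$ channel uses. We call \emph{backoff} the difference between $nC$ and the largest packet size that meets the target violation probability.
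\begin{itemize}
\item Without feedback, the backoff is of order $((N-1)n^2\log n)^{1/3}$ (Theorem~\ref{thm:none}). The converse holds for arbitrary causal relays. We know of no earlier example of a finite-alphabet memoryless network whose backoff provably exceeds the order $\sqrt n$.
\item This order does not change if each link is granted $n^{\beta}$ feedback messages of unlimited size, with $\beta<1/3$. With $B$ messages, where $n^{1/3}\le B\le\sqrt{n/\log n}$, the backoff is of order $n/B$, and plain acknowledgments attain it (Theorem~\ref{thm:ack}).
\item With unrestricted feedback, we determine the second-order term exactly, including its constant (Theorem~\ref{thm:full}). The limit law is not Gaussian.
\end{itemize}
The leading constants in the first two results remain open.

\paragraph*{Notation}
Sans-serif letters denote random quantities, and logarithms are natural. We write $D(\cdot\|\cdot)$ for relative entropy, $H(\cdot)$ for entropy, and $\TV(\cdot,\cdot)$ for total variation distance. The vector $\rv{Y}$ without its $i$th entry is $\rv{Y}_{-i}$. Unless stated otherwise, $c$ and $K$ are positive constants that depend only on the channel and may change from line to line.

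\section{System Model}\label{sec:model}
The network has nodes $0,\dots,N$. Link $h$ connects node $h-1$ to node $h$. The links are independent copies of a stationary memoryless channel $W$ with finite input alphabet $\cX$ and standard Borel output alphabet $\cY$. Let $W_x$ be the output law for the input $x$. We merge inputs that have the same output law. For a word $x\in\cX^L$ we write $W^L_x$ for the output law, and for a distribution $\mu$ on words we write $\mu W^L$ for the output law and $I(\mu)$ for the mutual information.

Let $Q$ be the capacity-achieving output distribution, so that $D(W_x\|Q)\le C$ for all $x$. Let $\imath(x;y)=\log\frac{dW_x}{dQ}(y)$, and let $V_x$ be the variance of $\imath(x;\rv{Y})$ under $W_x$. We make two assumptions:
\begin{enumerate}
\item $\imath(x;\rv{Y})$ has a finite third absolute moment under $W_x$, for every $x$;
\item $\sum_xP(x)V_x$ equals the same number $V>0$ for every capacity-achieving input distribution $P$.
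\end{enumerate}
They hold for every discrete memoryless channel with a unique capacity-achieving input distribution and positive dispersion, such as the binary symmetric, binary erasure, and Z channels. They also hold for any finite constellation in Gaussian noise, including the binary-input AWGN channel used in~\cite{devassy}.

\begin{defn}\label{def:code}
An $(n,k,B)$-code operates as follows.
\begin{enumerate}
\item Node $0$ is given a message $\rv{J}$, uniformly distributed on $\lceil e^k\rceil$ values.
\item At time $t=1,\dots,n$, node $h-1$ chooses the input $\rv{X}_{h,t}$ of link $h$ as a function of everything it has received before time $t$. Node $h$ observes the output $\rv{Y}_{h,t}$.
\item After each channel use, each node $h\ge1$ either stays silent or sends a noiseless feedback message to node $h-1$. The timing and the content of these messages are arbitrary functions of what node $h$ has received. No node sends more than $B$ of them.
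\item At time $n$, node $N$ outputs an estimate $\hat{\rv{J}}$.
\end{enumerate}
\end{defn}

Thus $B=0$ means no feedback, and $B=n$ means unrestricted feedback. Randomized strategies give no advantage, since one can fix the best realization of the randomness.

A packet that is late or wrong is one for which $\hat{\rv{J}}\ne\rv{J}$ at the deadline. The optimal delay violation probability $\Pdv(n,k,B)$ is therefore the infimum of $\Pb[\hat{\rv{J}}\neq\rv{J}]$ over all $(n,k,B)$-codes. For $\epsilon\in(0,1)$, the backoff is
\begin{equation}
\Delta(n,\epsilon,B)=nC-\sup\{k:\Pdv(n,k,B)\le\epsilon\}.
\end{equation}
Throughout, $N$ and $\epsilon$ are fixed, $n\to\infty$, and $B$ may depend on $n$.

We shall use the accumulated information density of link $h$ and its martingale part,
\begin{equation}
\rv{S}_h(t)=\sum_{r\le t}\imath(\rv{X}_{h,r};\rv{Y}_{h,r}),\qquad
\rv{M}_h(t)=\rv{S}_h(t)-\sum_{r\le t}D(W_{\rv{X}_{h,r}}\|Q).
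\end{equation}
For every code and all $t'\le t$,
\begin{equation}\label{eq:drift}
\rv{S}_h(t)-\rv{S}_h(t')\le C(t-t')+\rv{M}_h(t)-\rv{M}_h(t'),\qquad
\Ex\Big[\max_{t\le n}\rv{M}_h(t)^2\Big]\le Kn,
\end{equation}
where the second bound is Doob's inequality.

\section{Delay Violation Probability with Limited Feedback}\label{sec:limited}

\subsection{No Feedback or Rare Feedback}
\begin{thm}\label{thm:none}
Let $N\ge2$, $0\le\beta<1/3$, and $0\le B\le n^\beta$. There is a constant $c_\beta>0$, depending only on $W$ and $\beta$, such that for every $\epsilon\in(0,1)$
\begin{equation}\label{eq:main}
c_\beta-o(1)\le\frac{\Delta(n,\epsilon,B)}{\big((N-1)\,n^2\log n\big)^{1/3}}\le\Big(\frac{9CV}{2}\Big)^{1/3}+o(1).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:converse} for the lower bound and Appendix~\ref{app:ach} for the upper bound.
\end{IEEEproof}

The constant $c_\beta$ does not depend on $\epsilon$. Hence, if a multi-hop system without feedback is dimensioned with any backoff of order $\sqrt n$, its delay violation probability tends to one.

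The converse rests on two lemmas about one relay during a window of $L$ channel uses. In such a window, the relay applies some map $f:\cY^L\to\cX^L$ to what it receives. The first lemma says that, if the incoming link is used almost at capacity, then a slight worsening of that link costs a constant fraction of the two-hop information, whatever $f$ is.

\begin{lem}\label{lem:cliff}
There are channels $W^{(s)}$, $0\le s\le 1/2$, with $D(W^{(s)}_x\|W_x)\le s^2$ for all $x$, and constants $\eta_0,c_1,K_1>0$, with the following property. Let $0<\eta\le\eta_0$, and let $\mu$ be a distribution on $\cX^L$ with $I(\mu)\ge L(C-\eta)$. Then there is an $s\le K_1\eta$ such that, for every $f$,
\begin{equation}\label{eq:cliff}
I(\rv{X};\rv{U})\le L(C-c_1)\qquad\text{and}\qquad D(P_{\rv{Y}}\|Q^L)\le K_1\eta L .
\end{equation}
Here, $\rv{X}\sim\mu$, $\rv{Y}$ is the output of $W^{(s)}$ for the input $\rv{X}$, and $\rv{U}$ is the output of $W$ for the input $f(\rv{Y})$.
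\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:cliff}.
\end{IEEEproof}

The second lemma turns this into a statement about the true channel and about individual words. Define the two-hop channel, a reference law, and their log-likelihood ratio by
\begin{equation}
T_f(\cdot|x)=\int W^L_{f(y)}\,W^L_x(dy),\qquad
\bar T_f=\int W^L_{f(y)}\,Q^L(dy),\qquad
\ell_f(x,u)=\log\frac{dT_f(\cdot|x)}{d\bar T_f}(u).
\end{equation}
Given $\delta,\rho>0$, an \emph{outage} is the event $\ell_f(x,\rv{U})\le L(C-\delta)$. The word $x$ is \emph{safe} if an outage has probability less than $\rho$ under $T_f(\cdot|x)$, and \emph{risky} otherwise. Safe words necessarily waste part of the capacity of the incoming link.

\begin{lem}\label{lem:safe}
There are constants $\delta\in(0,1/e)$, $K_2$, and $L_0$ with the following property. Let $L\ge L_0$, $1/L\le\rho\le\delta$, and
\begin{equation}
g=\delta\sqrt{L\log(1/\rho)}.
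\end{equation}
For every $f$ there are a distribution $Q_f\ll Q^L$ with $Q_f\ge Q^L/(K_2L)$, and functions $\xi_x$, such that for every $x\in\cX^L$ and $\rv{Y}\sim W^L_x$,
\begin{equation}\label{eq:safe}
\log\frac{dW^L_x}{dQ_f}(\rv{Y})\le\xi_x(\rv{Y})+\log(K_2L),\qquad
\Ex[\xi_x(\rv{Y})]\le LC-g\,1\{x\text{ is safe}\},\qquad
\Var[\xi_x(\rv{Y})]\le K_2L .
\end{equation}
Both $Q_f$ and $\xi_x$ depend on $f$ only through the set of safe words.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:safe}.
\end{IEEEproof}

Each relay thus faces a dilemma. If most of its windows are safe, the incoming link loses about $g$ nats in each of them. If many are risky, one of them suffers an outage, and a cut that crosses the relay during that window loses $\delta L$ nats. Balancing the two losses gives the lower bound in~\eqref{eq:main}.

\subsection{Stop Feedback}
Feedback can repair an outage, but only in the windows in which it is used. This leads to the next result.

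\begin{thm}\label{thm:ack}
Let $N\ge2$, $\epsilon\in(0,1)$, and $n^{1/3}\le B\le\sqrt{n/\log n}$. Then
\begin{equation}
\Delta(n,\epsilon,B)=\Theta(n/B),
\end{equation}
with constants that depend only on $W$, $N$, and $\epsilon$. The upper bound is attained by splitting the packet into $\Theta(B)$ pieces and sending each piece over each link with a VLSF code.
\end{thm}
\begin{IEEEproof}
See Appendices~\ref{app:converse} and~\ref{app:ach}.
\end{IEEEproof}

In this range, the order of the backoff depends on how often a receiver speaks, and not on what it says. A bare acknowledgment is, up to a constant factor, as useful as a report of all past channel outputs.

\section{Delay Violation Probability with Unrestricted Feedback}\label{sec:full}
Let $\lambda_N$ be the largest eigenvalue of a random $N\times N$ Hermitian matrix $A$ with density proportional to $\exp(-\operatorname{tr}A^2/2)$. It is shown in~\cite{baryshnikov,gtw} that, for independent standard Brownian motions $\rv{B}_1,\dots,\rv{B}_N$,
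\begin{equation}\label{eq:gue}
\max_{0=t_0\le t_1\le\dots\le t_N=1}\ \sum_{h=1}^N\big[\rv{B}_h(t_h)-\rv{B}_h(t_{h-1})\big]\ \text{ has the same law as }\ \lambda_N .
\end{equation}

\begin{thm}\label{thm:full}
For every $N\ge1$ and every real $z$,
\begin{equation}
\lim_{n\to\infty}\Pdv\big(n,\,nC-z\sqrt{nV},\,n\big)=\Pb[\lambda_N>z].
\end{equation}
Equivalently, $\Delta(n,\epsilon,n)=z_N(\epsilon)\sqrt{nV}+o(\sqrt n)$, where $\Pb[\lambda_N>z_N(\epsilon)]=\epsilon$.
\end{thm}
\begin{IEEEproof}
See Appendices~\ref{app:full} and~\ref{app:ach}.
\end{IEEEproof}

Both halves of the proof compare $k$ with
\begin{equation}\label{eq:mincut}
\rv{S}^*=\min_{0=t_0\le t_1\le\dots\le t_N=n}\ \sum_{h=1}^N\big[\rv{S}_h(t_h)-\rv{S}_h(t_{h-1})\big].
\end{equation}
This is the formula for the output of a tandem of queues, with the information densities in the role of the service processes.

For $N=1$, Theorem~\ref{thm:full} is the normal approximation. For $N=2$, we have $\Pb[\lambda_2\le z]=\Phi(z)^2-z\varphi(z)\Phi(z)-\varphi(z)^2$, where $\Phi$ and $\varphi$ are the standard normal distribution function and density. At $\epsilon=10^{-5}$, this gives $z_2\approx4.95$, compared with $z_1\approx4.26$. For many hops, $z_N(\epsilon)\sim2\sqrt N$.

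Since the backoff is nonincreasing in $B$, the three theorems give its growth exponent for every feedback budget.

\begin{cor}
Let $N\ge2$, $\epsilon<1/2$, and $B=\lceil n^\beta\rceil$ with $0\le\beta\le1$. Then
\begin{equation}
\lim_{n\to\infty}\frac{\log\Delta(n,\epsilon,B)}{\log n}=
\begin{cases}
2/3,& 0\le\beta\le1/3,\\
1-\beta,&1/3\le\beta\le1/2,\\
1/2,&1/2\le\beta\le1.
\end{cases}
\end{equation}
\end{cor}

In terms of latency, the smallest deadline for a packet of $k$ nats over $N\ge2$ hops is $k/C+\Theta\big(k^{2/3}(\log k)^{1/3}\big)$ without feedback. With unrestricted feedback it is $k/C+z_N(\epsilon)\sqrt{kV/C^3}+o(\sqrt k)$.

\section{Extensions of the Framework}
\subsection{Random Arrivals and Packet Management}
Suppose that packets with independent uniform contents arrive at node $0$ according to a process that is independent of the contents and of the noise, such as the Bernoulli process in~\cite{devassy}. The nodes may queue, reorder, discard, and jointly encode packets. Suppose also that no node sends more than $B$ feedback messages in any $n$ consecutive channel uses. Tag one packet, and condition on the arrival times, on all other packets, and on the noise before the tagged packet arrives. What remains is an $(n,k,B)$-code. Hence, $\Pdv(n,k,B)$ is a lower bound on the steady-state delay violation probability of every such system.

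\subsection{Links That Differ}
The orders in Theorems~\ref{thm:none} and~\ref{thm:ack} persist, with other constants, if the links are different channels that satisfy our assumptions and at least two of them attain the minimum capacity $C$. For the converse, keep two such links, and merge the rest of the network into a source, one relay, and a destination. The proofs use only the capacity of the second link and the bounds~\eqref{eq:drift} for it. The achievability proofs need only that every capacity is at least $C$.

\section{Conclusion}
The normal approximation does not extend from one link to a chain of equally good links. Without feedback, every relaying strategy incurs an excess latency of order at least $k^{2/3}(\log k)^{1/3}$, and piecewise decode-and-forward attains this order. Feedback, which leaves the second-order term of a single such link unchanged, lowers the exponent from $2/3$ to $1/2$. With unrestricted feedback, the optimal system behaves like a tandem of queues served by the information densities of its links. The leading constants under limited feedback, and the case in which the number of hops grows with the packet size, remain open.

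\appendices

\section{Proof of Lemma~\ref{lem:cliff}}\label{app:cliff}
Define
\[
a_x(y)=\tfrac12\tanh\imath(x;y)-\tfrac12\int\tanh\imath(x;\cdot)\,dW_x,\qquad
W^{(s)}_x(dy)=\big(1-s\,a_x(y)\big)W_x(dy).
\]
Since $|a_x|\le1$, the $\chi^2$ bound gives $D(W^{(s)}_x\|W_x)\le s^2$. Let $v_x=\int a_x\,\imath(x;\cdot)\,dW_x$. Because $\tanh$ is strictly increasing, $v_x\ge0$, and $v_x>0$ whenever $V_x>0$. Moreover,
\begin{equation}\label{eq:tilt}
D(W^{(s)}_x\|Q)=D(W^{(s)}_x\|W_x)+D(W_x\|Q)-sv_x\le C+s^2-sv_x .
\end{equation}

\emph{Step 1: the derivative of the mutual information.} This step is a form of the generalized area theorem~\cite{measson}. Let $I_s=I(\rv{X};\rv{Y})$ under $W^{(s)}$, for any input distribution and any $L$, and let $p(\cdot|\cdot)$ denote posterior probabilities. Then $I_s=H(\rv{X})+\Ex[\log p(\rv{X}|\rv{Y})]$. The derivative of $\log p(\rv{X}|\rv{Y})$ with respect to $s$ has mean zero. Therefore
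\[
\frac{dI_s}{ds}=\sum_{i=1}^L\Ex\big[\psi_i\log p(\rv{X}|\rv{Y})\big],\qquad
\psi_i=\frac{-a_{\rv{X}_i}(\rv{Y}_i)}{1-s\,a_{\rv{X}_i}(\rv{Y}_i)} .
\]
We have $|\psi_i|\le2$ and $\Ex[\psi_i|\rv{X},\rv{Y}_{-i}]=0$. Since the channel is memoryless,
\begin{equation}\label{eq:factor}
p(\rv{X}|\rv{Y})=p(\rv{X}_i|\rv{Y})\;p(\rv{X}|\rv{X}_i,\rv{Y}_{-i}).
\end{equation}
The second factor does not involve $\rv{Y}_i$, so it contributes nothing to the $i$th term. Hence
\begin{equation}\label{eq:deriv}
\Big|\frac{dI_s}{ds}\Big|\le2\sum_{i=1}^LH(\rv{X}_i|\rv{Y})\le2L\log|\cX| .
\end{equation}

\emph{Step 2: the capacity decreases linearly.} The function $P\mapsto\max\{C-I(P),\sum_xP(x)v_x\}$ on single-letter input distributions is continuous. It is positive, because $V>0$. Call its minimum $2c_0$. By~\eqref{eq:tilt}, and by~\eqref{eq:deriv} with $L=1$, the capacity of $W^{(s)}$ is at most
\[
\max\{C-2c_0+2s\log|\cX|,\ C+s^2-2c_0s\}.
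\]
For small $s$, this is at most $C-c_0s$.

\emph{Step 3: many symbols are uncertain.} Take the given $\mu$ and set $s_0=2\eta/c_0$. If $\eta_0$ is small, then $I_0\ge L(C-\eta)$ and $I_{s_0}\le L(C-2\eta)$. By the mean value theorem and~\eqref{eq:deriv}, there is an $s\le s_0$ for which $\sum_iH(\rv{X}_i|\rv{Y})\ge c_0L/4$. Fix this $s$. (A related threshold effect for good codes is described in~\cite{peleg}.) By~\eqref{eq:tilt} and~\eqref{eq:deriv},
\[
D(P_{\rv{Y}}\|Q^L)\le L(C+s^2)-I_s\le L\big(\eta+s^2+2s\log|\cX|\big),
\]
which is the second claim in~\eqref{eq:cliff}.

\emph{Step 4: a second sample from the posterior.} Draw $\rv{X}'$ from $p(\cdot|\rv{Y})$, so that $\rv{X}$, $\rv{X}'$, and $\rv{U}$ are conditionally independent given $\rv{Y}$. The joint law does not change when $\rv{X}$ and $\rv{X}'$ are exchanged. Since $H(\rv{X}_i|\rv{X}'_i)\ge H(\rv{X}_i|\rv{Y})$, Step 3, Fano's inequality, and Jensen's inequality give
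\[
\sum_i\Pb[\rv{X}_i\ne\rv{X}'_i]\ge cL.
\]
Let $\rv{P}_i$ be the conditional law of $\rv{Y}_i$ given $(\rv{X}_i,\rv{X}_i')$. Then
\begin{align*}
I(\rv{X}';\rv{Y}|\rv{X})&\ge\sum_i\Ex\big[D(\rv{P}_i\|W^{(s)}_{\rv{X}_i})\big]
=\frac12\sum_i\Ex\big[D(\rv{P}_i\|W^{(s)}_{\rv{X}_i})+D(\rv{P}_i\|W^{(s)}_{\rv{X}'_i})\big]\\
&\ge\frac12\sum_i\Ex\big[\TV(W^{(s)}_{\rv{X}_i},W^{(s)}_{\rv{X}'_i})^2\big]\ge2c_1L .
\end{align*}
The first inequality uses convexity and the superadditivity of relative entropy with respect to a product law. The equality uses the exchange symmetry. The next step uses Pinsker's inequality and the triangle inequality. The last step holds for some $c_1>0$, because the laws $W_x$ are distinct and $s$ is small.

It follows that $I(\rv{X};\rv{X}')=I(\rv{X}';\rv{Y})-I(\rv{X}';\rv{Y}|\rv{X})\le L(C-2c_1)$. Finally, the second link has capacity $C$, so
\[
LC\ge I(\rv{Y};\rv{U})\ge I(\rv{X},\rv{X}';\rv{U})\ge I(\rv{X};\rv{U})+I(\rv{X}';\rv{U})-I(\rv{X};\rv{X}')\ge2I(\rv{X};\rv{U})-L(C-2c_1).
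\]
This is the first claim in~\eqref{eq:cliff}.

\section{Proof of Lemma~\ref{lem:safe}}\label{app:safe}
\emph{Step 1: every distribution $\mu$ on safe words has $I(\mu)<LC-g$.} Suppose not, and apply Lemma~\ref{lem:cliff} with $\eta=g/L$, which is at most $\eta_0$ for large $L$. Let $\Pb_0$ and $\Pb_s$ be the laws of $(\rv{X},\rv{U})$ when the first link is $W$ and $W^{(s)}$, respectively, and write $\ell=\ell_f(\rv{X},\rv{U})$. With all information quantities computed under $W^{(s)}$,
\begin{equation}\label{eq:upper}
\Ex_s[\ell]=I(\rv{X};\rv{U})+D(P_{\rv{U}}\|\bar T_f)-D(\Pb_s\|\Pb_0)\le L(C-c_1)+K_1g,
\end{equation}
because $D(P_{\rv{U}}\|\bar T_f)\le D(P_{\rv{Y}}\|Q^L)$ by data processing.

On the other hand, $D(\Pb_s\|\Pb_0)\le Ls^2\le K_1^2\delta^2\log(1/\rho)$, and an outage has $\Pb_0$-probability less than $\rho\le\delta$. By data processing for this event,
\[
\Pb_s[\text{outage}]\le\frac{D(\Pb_s\|\Pb_0)+\log2}{\log(1/\rho)}\le K_1^2\delta^2+\frac{\log 2}{\log(1/\delta)} .
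\]
Fix $\delta\le c_1/4$ so small that the right-hand side is at most $c_1/(4C)$. Let $\ell^-=\max\{-\ell,0\}$. Since $\Ex_0[e^{-\ell}]\le1$, the Donsker--Varadhan inequality gives $\Ex_s[\ell^-]\le D(\Pb_s\|\Pb_0)+\log2=O(\log L)$. Therefore
\[
\Ex_s[\ell]\ge L(C-\delta)\Big(1-\frac{c_1}{4C}\Big)-O(\log L)\ge L\Big(C-\frac{c_1}2\Big)-O(\log L).
\]
As $g\le\sqrt{L\log L}$, this contradicts~\eqref{eq:upper} for large $L$.

\emph{Step 2: construction of $Q_f$.} Let $\mu$ be uniform on a nonempty set of safe words, and let $(\rv{X},\rv{Y})$ be the input and output of $W$. The information density
\[
\imath_\mu=\log\frac{dW^L_{\rv{X}}}{d(\mu W^L)}(\rv{Y})=\log\frac{p(\rv{X}|\rv{Y})}{\mu(\rv{X})}
\]
is, by~\eqref{eq:factor}, the sum of $\log p(\rv{X}_i|\rv{Y})$ and a term that does not involve $\rv{Y}_i$. The Efron--Stein inequality thus gives
\[
\Ex\big[\Var[\imath_\mu|\rv{X}]\big]\le\sum_i\Ex\big[\log^2p(\rv{X}_i|\rv{Y})\big]\le|\cX|L .
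\]
So at most a quarter of the words have conditional variance above $4|\cX|L$.

Next, fewer than half of the words satisfy $D(W^L_x\|\mu W^L)>LC-g+\log2$. Otherwise, the uniform distribution $\mu'$ on those words would obey $\mu'W^L\le2\mu W^L$, and hence $I(\mu')>LC-g$, contrary to Step 1.

At least a quarter of the words therefore pass both tests. For these words, set $\xi_x=\log\frac{dW_x^L}{d(\mu W^L)}-\log2$. Remove them and repeat with the remaining safe words. Starting from the set of all safe words, the procedure ends after $O(L)$ rounds, because there are at most $|\cX|^L$ words. For risky words, set $\xi_x=\log\frac{dW^L_x}{dQ^L}$. Let $Q_f$ be the uniform mixture of $Q^L$ and the $O(L)$ output laws used in the rounds. Then~\eqref{eq:safe} holds.

\section{Proof of the Lower Bounds in Theorems~\ref{thm:none} and~\ref{thm:ack}}\label{app:converse}
We use the usual change-of-measure bound (cf.~\cite{ppv10}). Let $\Pb'\ll\mathbb{Q}$ be two laws of the whole network, and suppose that $\rv{J}$ is uniform and independent of $\hat{\rv{J}}$ under $\mathbb{Q}$. Then $\mathbb{Q}[\hat{\rv{J}}=\rv{J}]\le e^{-k}$, and so
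\begin{equation}\label{eq:com}
\Pb'\Big[\hat{\rv{J}}=\rv{J},\ \log\frac{d\Pb'}{d\mathbb{Q}}\le k-\gamma\Big]\le e^{-\gamma}.
\end{equation}
We represent the noise by drawing in advance, independently for each link, time, and input symbol, the output that would result. This allows us to run modified networks on the same noise.

\subsection{Windows and Segments}
Choose an integer $m$ and a number $\rho$, both depending on $n$, and set $L=\lceil n/((N-1)m)\rceil$. We require
\begin{equation}\label{eq:params}
m=o(\sqrt n),\qquad \rho m\to\infty,\qquad \rho m\ge16B,\qquad 1/L\le\rho\le\delta .
\end{equation}
Pad the code with idle channel uses to length $(N-1)mL=n+o(\sqrt n)$. Divide time into $N-1$ consecutive \emph{segments}, each made of $m$ windows of length $L$. Segment $h$ is devoted to relay $h$. Let
\[
\Lambda=\min\{\delta L,\ mg/4\},
\]
and note that $\Lambda/\sqrt n\to\infty$. We shall prove that
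\begin{equation}\label{eq:claim}
k\ge nC-\tfrac12(N-1)\Lambda\quad\Longrightarrow\quad\Pb[\hat{\rv{J}}=\rv{J}]\le KN\sqrt{(B+1)/m}+o(1),
\end{equation}
uniformly over all $(n,k,B)$-codes.

Consider window $w$ of segment $h$. Call it \emph{quiet} if neither node $h$ nor node $h+1$ sends feedback in it. At most $2B$ windows of the segment are not quiet. The \emph{muted run} of the window starts from the true state of the network and uses the true noise, but replaces the feedback of nodes $h$ and $h+1$ by silence. In a quiet window, it coincides with the true run.

Let $\mathcal{G}_w$ be generated by $\rv{J}$, all the noise before the window, and the noise on links $1,\dots,h-1$ within the window. In the muted run, the input word $x$ of link $h$ is $\mathcal{G}_w$-measurable. The input word of link $h+1$ is $f(y)$, where $y$ is the output word of link $h$, and $f$ is determined by what node $h$ received before the window. Thus, given $\mathcal{G}_w$, the output word of link $h+1$ has law $T_f(\cdot|x)$. We call the window safe, risky, or in outage according to its muted run.

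\subsection{Moving Cuts}
A \emph{plan} selects, for each segment $h$, one of the following modifications of the network.
\begin{itemize}
\item \emph{Crossing at window $w$.} Before window $w$, the outputs of link $h$ are drawn independently from $Q$. In window $w$, nodes $h$ and $h+1$ are muted, and the output word $u$ of link $h+1$ is drawn from $\bar T_f$. The output word of link $h$ is then drawn from its conditional law given $(x,u)$ in the muted run. After window $w$, the outputs of link $h+1$ are drawn independently from $Q$.
\item \emph{No crossing.} In each window of the segment, the output word of link $h$ is drawn from the corresponding $Q_f$.
\end{itemize}
Let $\mathbb{Q}$ be the resulting law. At the start of segment $h$, the histories of nodes $h,\dots,N$ are jointly independent of $\rv{J}$ under $\mathbb{Q}$. This follows by induction on $h$. Indeed, the substituted outputs depend only on histories that are still independent of $\rv{J}$, and feedback travels only toward the source. The same induction shows that $\hat{\rv{J}}$ is independent of $\rv{J}$.

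Let $\Pb'$ be the law of the network with the true channels and with the muting that the plan prescribes. We call $\log(d\Pb'/d\mathbb{Q})$ the \emph{score} of the plan. It is a sum over windows:
\begin{itemize}
\item a window with outputs drawn from $Q$ contributes the increment of $\rv{S}_h$ or $\rv{S}_{h+1}$;
\item a crossing window contributes $\ell_f(x,u)$;
\item a window with outputs drawn from $Q_f$ contributes the increment of $\rv{S}_h$ minus $\log\frac{dQ_f}{dQ^L}(y)$.
\end{itemize}
A plan is \emph{valid} for a realization of the true network if all its crossing windows are quiet. In that case the muting has no effect. There are $(m+1)^{N-1}\le n^{N-1}$ plans, so~\eqref{eq:com} and the union bound give
\begin{equation}\label{eq:plans}
\Pb\big[\hat{\rv{J}}=\rv{J}\text{ and some valid plan has score at most }k-N\log n\big]\le1/n .
\end{equation}
In particular, we may choose the plan after seeing the whole realization.

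\subsection{Choice of the Plan}
If segment $h$ has a quiet window in outage, we cross at that window. By~\eqref{eq:drift}, the segment then contributes at most
\[
mLC-\delta L+2\max_t|\rv{M}_h(t)|+2\max_t|\rv{M}_{h+1}(t)| .
\]
The last two terms are $o(\Lambda)$ with probability $1-o(1)$.

Otherwise we do not cross. In this case at most $2B$ windows of the segment are in outage. Whether window $w$ is risky is determined by $\mathcal{G}_w$, and a risky window is in outage with conditional probability at least $\rho$. The probability that there are at least $m/4$ risky windows but at most $2B$ outages is therefore at most
\[
\Pb\big[\mathrm{Binomial}(\lceil m/4\rceil,\rho)\le2B\big],
\]
which tends to zero by~\eqref{eq:params}. Outside this event, at least $3m/4-2B\ge m/2$ windows are both safe and quiet.

Let $\rv{E}_w$ be the value of $\xi_x(y)$ in the muted run of window $w$, minus its conditional mean given $\mathcal{G}_w$. Let $\rv{E}'_w$ be the increment of $\rv{M}_h$ over the window. Both have second moment at most $KL$, and the $\rv{E}_w$ are martingale differences. By Lemma~\ref{lem:safe}, the window contributes at most
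\[
\begin{cases}
LC-g\,1\{w\text{ is safe}\}+\rv{E}_w+\log(K_2L),&\text{if it is quiet},\\
LC+\rv{E}'_w+\log(K_2L),&\text{otherwise}.
\end{cases}
\]
By the Cauchy--Schwarz inequality, the segment contributes at most $mLC-mg/2+m\log(K_2L)+\rv{F}$, where
\[
\rv{F}=\Big|\sum_w\rv{E}_w\Big|+\Big(2B\sum_w(\rv{E}'_w-\rv{E}_w)^2\Big)^{1/2},\qquad\Ex[\rv{F}]\le K\sqrt{(B+1)mL}.
\]
Since $g\ge\delta\sqrt L$, Markov's inequality gives $\Pb[\rv{F}>mg/8]\le K\sqrt{(B+1)/m}$. Also, $\log(K_2L)\le g/8$ for large $n$. Outside the exceptional events, the contribution is at most $mLC-mg/4$.

Summing over the segments, we find a valid plan with score at most $nC-(N-1)\Lambda+o(\Lambda)$, except with probability $KN\sqrt{(B+1)/m}+o(1)$. Together with~\eqref{eq:plans}, this proves~\eqref{eq:claim}.

\subsection{Choice of the Parameters}
For Theorem~\ref{thm:none}, take
\[
m=\Big\lceil\Big(\frac{n}{(N-1)\log n}\Big)^{1/3}\Big\rceil,\qquad\rho=n^{-\kappa},\qquad\kappa=\frac{1/3-\beta}{2}.
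\]
Then~\eqref{eq:params} holds for large $n$, and $(B+1)/m\to0$. Moreover, $mg\sim\delta\sqrt{\kappa}\,L$ and $(N-1)L\sim((N-1)n^2\log n)^{1/3}$. So~\eqref{eq:claim} gives the lower bound in~\eqref{eq:main}, with $c_\beta=\delta\sqrt\kappa/8$.

For Theorem~\ref{thm:ack}, take $\rho=\delta$ and $m=AB$. Here $A\ge16/\delta$ is an integer so large that the bound in~\eqref{eq:claim} is eventually below $(1-\epsilon)/2$. Then $L=\Theta(n/B)$. Also, $mg=\Theta(\sqrt{nB})$, and $\sqrt{nB}\ge n/B$ because $B\ge n^{1/3}$. Hence $\Lambda=\Theta(n/B)$, as required.

\section{Proof of the Converse Part of Theorem~\ref{thm:full}}\label{app:full}
Fix a sequence of codes with $k=nC-z\sqrt{nV}$. For deterministic times $0=t_0\le\dots\le t_N=n$, replace the outputs of link $h$ during $(t_{h-1},t_h]$ by independent samples from $Q$. As in Appendix~\ref{app:converse}, this makes $\hat{\rv{J}}$ independent of $\rv{J}$. The log-likelihood ratio is the sum in~\eqref{eq:mincut}. By~\eqref{eq:com} and the union bound,
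\begin{equation}\label{eq:cutbound}
\Pb\big[\hat{\rv{J}}=\rv{J},\ \rv{S}^*\le k-2N\log n\big]\to0 .
\end{equation}

We next control the predictable variation $\rv{A}_h(t)=\sum_{r\le t}V_{\rv{X}_{h,r}}$ of $\rv{M}_h$; see~\cite{wagner} for the single-link problem. We claim that, for each $h$ and each $\eta>0$,
\begin{equation}\label{eq:variation}
\Pb\Big[\hat{\rv{J}}=\rv{J},\ \max_{t\le n}|\rv{A}_h(t)-tV|>\eta n\Big]\to0 .
\end{equation}
The input distributions $P'$ with $|\sum_xP'(x)V_x-V|\ge\eta$ form a compact set on which $I(P')<C$. Hence there are an $\eta'>0$ and a finite set $\mathcal{N}$ of input distributions with full support, such that each of these $P'$ satisfies $\sum_xP'(x)D(W_x\|\nu W)\le C-\eta'$ for some $\nu\in\mathcal{N}$.

For $\nu\in\mathcal{N}$ and $t\le n$, draw the outputs of link $h$ from $\nu W$ up to time $t$, and from $Q$ afterwards. This gives $n|\mathcal{N}|$ auxiliary laws, to each of which~\eqref{eq:com} applies. If $|\rv{A}_h(t)-tV|>\eta n$, then $t\ge\eta n/\max_xV_x$, and the empirical distribution of the first $t$ inputs is one of the $P'$ above. One of the log-likelihood ratios is then at most $nC-\eta't$ plus martingale terms. Only finitely many martingales are involved, and their increments have bounded variance, so these terms are $o(n)$ uniformly in $t$ with probability $1-o(1)$. Now~\eqref{eq:variation} follows from~\eqref{eq:com} and the union bound.

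Choose $\eta_n\to0$ so slowly that~\eqref{eq:variation} still holds. After the first time at which $|\rv{A}_h(t)-tV|>\eta_nn$, replace the increments of $\rv{M}_h$ by independent $\mathcal{N}(0,V)$ variables. The modified martingales have predictable variations $tV+o(n)$, zero cross-variations, and increments with bounded conditional third moments. By the martingale functional central limit theorem~\cite[Thm.~7.1.4]{ethier}, after scaling time by $n$ and space by $\sqrt{nV}$ they converge jointly to independent standard Brownian motions. On the event $\hat{\rv{J}}=\rv{J}$ they equal the $\rv{M}_h$, except with probability $o(1)$. By~\eqref{eq:drift}, \eqref{eq:cutbound}, and the continuous mapping theorem,
\[
\limsup_{n\to\infty}\Pb[\hat{\rv{J}}=\rv{J}]\le\Pb\Big[\min_{0=t_0\le\dots\le t_N=1}\sum_h\big[\rv{B}_h(t_h)-\rv{B}_h(t_{h-1})\big]\ge-z\Big].
\]
By the symmetry of Brownian motion and~\eqref{eq:gue}, the right-hand side is $\Pb[\lambda_N\le z]$.

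\section{Proofs of the Achievability Parts}\label{app:ach}
Fix a capacity-achieving $P$ with minimal support. The laws $W_x$ on this support are linearly independent, since a linear dependence would allow us to shrink the support without changing the output law or the mutual information. Let $p_{\min}\le1/2$ be the smallest positive value of $P$. On the support, $\imath(x;y)\le\imath_{\max}=\log(1/p_{\min})$.

\subsection{Upper Bound in Theorem~\ref{thm:none}}
Use $m$ frames of length $L=\lfloor n/m\rfloor$, and split the packet into $m-N+1$ pieces. Each piece advances one hop per frame and is decoded at every node. By Shannon's random-coding bound~\cite{ppv10} and the Berry--Esseen theorem, a piece of $LC-\sqrt{VL\log L}-O(\log L)$ nats crosses a link with error probability $O(L^{-1/2})$. Choose $m$ so that
\[
L^3\sim\frac{Vn^2\log n}{6(N-1)^2C^2}.
\]
The total error probability is $O(m/\sqrt L)=O(1/\sqrt{\log n})$. The backoff is at most $(N-1)CL+n\sqrt{V(\log L)/L}+O(m\log n)$. Since $\log L\sim\frac23\log n$, this gives the upper bound in~\eqref{eq:main}.

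\subsection{A Pipeline of Blocks}
In the two feedback schemes, each link runs without pause and carries a sequence of \emph{blocks}. One value of a block is reserved to mean ``idle,'' and the other values are data. The transmitter of link $h$ \emph{commits} to the content of block $j$ at a time $\sigma_{h,j}$. It takes the oldest data block that it has obtained by time $\sigma_{h,j}-1$ and not yet forwarded, or the idle value if there is none. The source never idles, and it pads the packet with arbitrary data. The receiver \emph{releases} the blocks in order. Let $\rv{R}_h(t)$ be the number of blocks released on link $h$ by time $t$.

\begin{lem}\label{lem:pipe}
Suppose that every released block is correct and was committed no later than its release. Suppose also that there are $b,r>0$ such that, for all $h$, all $t\le n$, and all $1\le j\le\rv{R}_h(t)$,
\begin{equation}\label{eq:pipe}
\rv{R}_h(t)\ge\frac{\rv{S}_h(t)}{b}-r,\qquad
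\rv{R}_h(t)-j\ge\frac{\rv{S}_h(t)-\rv{S}_h(\sigma_{h,j}-1)}{b}-r .
\end{equation}
Then node $N$ has at least $\rv{S}^*/b-Nr$ data blocks at time $n$.
\end{lem}
\begin{IEEEproof}
Let $\rv{D}_h(t)$ be the number of data blocks obtained by node $h$ by time $t$. Then $\rv{D}_1(t)\ge\rv{S}_1(t)/b-r$. For $h\ge2$, we claim that
\[
\rv{D}_h(t)\ge\min_{0\le t'\le t}\Big\{\rv{D}_{h-1}(t')+\frac{\rv{S}_h(t)-\rv{S}_h(t')}{b}\Big\}-r .
\]
If no idle block has been released by time $t$, take $t'=0$. Otherwise, let $j$ be the last idle block released, and take $t'=\sigma_{h,j}-1$. All $\rv{D}_{h-1}(t')$ data blocks precede block $j$, and the $\rv{R}_h(t)-j$ blocks released after it are data. The claim follows from~\eqref{eq:pipe}. Induction on $h$ completes the proof.
\end{IEEEproof}

\subsection{Upper Bound in Theorem~\ref{thm:ack}}
Let $\gamma=n\,\imath_{\max}/B$. Send each block with the threshold-decoded VLSF code of~\cite{ppv11}, using a fresh random codebook of $\lfloor e^\gamma/n^2\rfloor$ codewords with independent entries drawn from $P$. The receiver releases a block, and acknowledges it, as soon as the information density of some codeword reaches $\gamma$. The next block starts in the next channel use. Each block takes at least $\gamma/\imath_{\max}$ channel uses, so there are at most $B$ acknowledgments per link.

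The likelihood ratio of a wrong codeword is a nonnegative martingale with mean one, so it reaches $e^\gamma$ with probability at most $e^{-\gamma}$. All blocks are therefore correct, except with probability at most $N/n$. During one block, $\rv{S}_h$ increases by at most $b=\gamma+\imath_{\max}$. Hence~\eqref{eq:pipe} holds with $r=2$.

Each $\rv{S}_h$ is a random walk with drift $C$, so $\rv{S}^*\ge nC-O(\sqrt n)$ with probability at least $1-\epsilon/2$. A data block carries $b-O(\log n)$ nats. By Lemma~\ref{lem:pipe}, the backoff is $O(\sqrt n+n/B+B\log n)$, which is $O(n/B)$ in the stated range.

\subsection{Achievability Part of Theorem~\ref{thm:full}}
Here we cannot afford an overhead for each block. We therefore run posterior matching~\cite{horstein,shayevitz}, with a random rotation as in~\cite{li}, on the entire stream of blocks. We describe one link and drop the index $h$.

\emph{The scheme.} Blocks take $n+1$ values, and $b=\log(n+1)$. Add to block $j$, modulo $n+1$, an independent uniform key known at both ends of the link. Use the results as the base-$(n+1)$ digits of a point $\Theta\in[0,1]$. Let $\rv{I}_j$ be the cell of depth $j$ that contains $\Theta$, that is, the interval determined by its first $j$ digits.

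Partition the circle $\mathbb{R}/\mathbb{Z}$ into arcs of lengths $P(x)$. Let $F_{t-1}$ be the posterior distribution function of $\Theta$, computed from a uniform prior and from the past outputs and rotations. The input at time $t$ is the label of the arc that contains $F_{t-1}(\Theta)+\rv{Z}_t$, where the rotations $\rv{Z}_t$ are independent, uniform, and shared.

The transmitter commits to blocks only when it needs them. Block $1$ is committed at time $1$. Block $j+1$ is committed at the first time $\sigma_{j+1}$ at which $F_{t-1}(\rv{I}_j)+\rv{Z}_t$ has an arc endpoint in its interior. The receiver releases block $j$ as soon as some cell of depth $j$ has posterior probability at least $1-n^{-3}$.

The content of block $j$ does not depend on its own key or on later keys. (Blocks that are never committed count as idle.) Hence $\Theta$ is uniform, and it is independent of the rotations, the noise, and all upstream links. Because of the rotations, the inputs are independent with law $P$. Thus $\rv{S}_1,\dots,\rv{S}_N$ are independent random walks whose steps have mean $C$ and variance $V$.

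\emph{Blocks are not committed early.} Let $\rv{p}_{j,t}$ be the posterior probability of $\rv{I}_j$ after $t$ channel uses. The predictive law of each output is $Q$, so
\begin{equation}\label{eq:mass}
\rv{p}_{j,t}=e^{\rv{S}(t)-jb}\qquad\text{for }t<\sigma_{j+1}.
\end{equation}
A randomly rotated arc of length $p$ contains an endpoint with probability at most $|\cX|p$. By the union bound over $j,t\le n$, except with probability $O(1/n)$,
\begin{equation}\label{eq:commit}
\rv{p}_{j-1,\sigma_j-1}\ge n^{-3},\quad\text{and hence}\quad j\le\frac{\rv{S}(\sigma_j-1)}{b}+4,
\end{equation}
for all $j\le n$ with $\sigma_j\le n$. For large $n$, this also shows that fewer than $n$ blocks are committed by time $n$.

\emph{Blocks are released promptly.} We use a square-root potential, in the spirit of~\cite{bz}. Fix a cell $I$ with current posterior probability $p\in(0,1)$. Given the next rotation, let $Q_1$ and $Q_0$ be the laws of the next output conditioned on $\Theta\in I$ and on $\Theta\notin I$. Conditioned on $\Theta\in I$, one step multiplies the expected value of $\sqrt{(1-p)/p}$ by $\Ex\big[\int\sqrt{dQ_0\,dQ_1}\big]$, where the average is over the rotation.

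We claim that this factor is at most $1-c$. The image of $I$ on the circle and its complement are arcs, and one of them has length at most $1/2$. Let $x$ be a symbol with $P(x)=p_{\min}$. With probability $p_{\min}/4$, the shorter arc starts in the first quarter of the arc of $x$. It then gives $x$ conditional probability at least $\frac32p_{\min}$. By linear independence, its output law is at total variation distance at least $c$ from $Q$. Since $Q=pQ_1+(1-p)Q_0$, we get $\TV(Q_0,Q_1)\ge c$. The claim follows from $\int\sqrt{dQ_0\,dQ_1}\le\sqrt{1-\TV(Q_0,Q_1)^2}$.

Apply this from the first time at which $\rv{p}_{j,t}\ge n^{-3}$. After $\Gamma=O(\log n)$ further steps, the expected value of $\sqrt{(1-\rv{p}_{j,t})/\rv{p}_{j,t}}$ is at most $n^{-4}$. By Markov's inequality, block $j$ has then been released, except with probability at most $n^{-5/2}$. If $\rv{S}(t)\ge jb$, then by~\eqref{eq:mass} and~\eqref{eq:commit} the level $n^{-3}$ has been reached by time $t$. Therefore, except with probability $O(1/n)$,
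\begin{equation}\label{eq:release}
\rv{R}(t)\ge\frac{\rv{S}(t)-\Gamma\imath_{\max}}{b}-1\qquad\text{for all }t\le n .
\end{equation}

\emph{Conclusion.} By the release rule, each block is released incorrectly with probability at most $n^{-3}$. A correct release of block $j$ cannot precede $\sigma_j$, because until then the subcells of $\rv{I}_{j-1}$ are equally likely. By~\eqref{eq:commit} and~\eqref{eq:release}, the conditions of Lemma~\ref{lem:pipe} hold with $r=O(1)$, except with probability $O(1/n)$. A packet of $k=O(n)$ nats occupies $k/\log n+O(1)=k/b+O(1)$ data blocks. Hence
\begin{equation}
\Pdv(n,k,n)\le\Pb\big[\rv{S}^*\le k+O(\log n)\big]+O(1/n).
\end{equation}
For $k=nC-z\sqrt{nV}$, Donsker's theorem and~\eqref{eq:gue} show that the right-hand side converges to $\Pb[\lambda_N>z]$.

\end{document}
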